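\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\MC}{\textsc{Matching Cut}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\si}{\supseteq_i}

\title{Finding Matching Cuts in Graphs with a Forbidden Linear Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \MC{} problem asks whether a connected graph has an edge cut that is a matching. It was known to be polynomial-time solvable for $P_8$-free graphs and \NP-complete for $P_{14}$-free graphs. We close this gap: the problem is polynomial-time solvable for $P_{12}$-free graphs and \NP-complete for $P_{13}$-free graphs. More generally, we determine its complexity on $H$-free graphs for every linear forest~$H$. It is polynomial-time solvable if $H$ is an induced subgraph of $sP_3+P_{12}$ or $sP_3+P_6+P_8$ for some $s\geq 0$, and \NP-complete otherwise.
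\end{abstract}

\section{Introduction}\label{s-intro}

Split the vertices of a connected graph into two non-empty parts. The edges between the parts form an \emph{edge cut}, and if no two of them share an end-vertex, they form a \emph{matching cut}. The notion goes back to Graham~\cite{Gr70}. Chv\'atal~\cite{Ch84} showed that \MC, the problem of deciding whether a connected graph has a matching cut, is \NP-complete.

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to~$H$. Lucke, Paulusma and Ries~\cite{LPR22,LPR23} began a classification of \MC{} on $H$-free graphs. Much of the work since then has concerned the case where $H$ is a path or, more generally, a \emph{linear forest}, that is, a disjoint union of paths. We settle this case. Notation is explained in Section~\ref{s-pre}.

\subsection{Known Results}

\MC{} is \NP-complete for $K_{1,4}$-free graphs by Chv\'atal's construction~\cite{Ch84}. Feghali, Lucke, Paulusma and Ries~\cite{FLPR25} proved \NP-completeness for $C_r$-free graphs for every $r\geq 3$ and for $H_i^*$-free graphs for every $i\geq 1$. This leaves the graphs $H$ whose components are paths and subdivided claws.

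Polynomial-time algorithms were given for $P_4$-free and for claw-free graphs by Bonsma~\cite{Bo09}, for $P_5$-free graphs by Feghali~\cite{Fe23}, and for $P_6$-free graphs in~\cite{LPR22}. The last paper also shows that a component $P_3$ can always be added to $H$ (Theorem~\ref{t-p3} below). The strongest previous algorithmic results are due to Lucke, Marchand and Olbrich~\cite{LMO}. They cover $P_8$-free, $(P_4+P_6)$-free and $S_{1,1,3}$-free graphs.

Feghali~\cite{Fe23} was the first to prove \NP-completeness for $P_t$-free graphs for some~$t$. Lucke, Paulusma and Ries~\cite{LPR23} obtained it for $(4P_5,P_{19})$-free graphs and, in the journal version of their paper, for $(3P_5,P_{15})$-free graphs. Le and Le~\cite{LL23} obtained it for $(3P_6,2P_7,P_{14})$-free graphs. So the complexity for $P_t$-free graphs was open for $9\leq t\leq 13$, as was the complexity for $sP_4$-free graphs with $s\geq 3$.

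\subsection{New Results}

Our main result is the following dichotomy.

\begin{theorem}\label{t-main}
For a linear forest $H$, \MC{} on $H$-free graphs is
\begin{itemize}
\item polynomial-time solvable if $H\ssi sP_3+P_{12}$ or $H\ssi sP_3+P_6+P_8$ for some $s\geq 0$, and
\item \NP-complete otherwise.
\end{itemize}
In particular, \MC{} on $P_t$-free graphs is polynomial-time solvable if $t\leq 12$ and \NP-complete if $t\geq 13$.
\end{theorem}

In Section~\ref{s-hard} we prove \NP-completeness for $P_{13}$-free, $2P_7$-free, $3P_4$-free and $(P_4+P_9)$-free graphs. The second of these cases is already in~\cite{LL23}. As in~\cite{Fe23,LPR23}, cliques carry the truth values, and as in~\cite{LL23}, two large cliques keep induced paths short. The improvement comes from new clause gadgets on five vertices.

In Section~\ref{s-poly} we give one algorithm for both $P_{12}$-free and $(P_6+P_8)$-free graphs. Its starting point is the method of Le and Le~\cite{LL19}, developed further in~\cite{LMO,LPR22,LPR23}: colour a few vertices, propagate, and finish with \textsc{2-Sat}. We do not require the uncoloured components to be monochromatic. Instead we show that if \textsc{2-Sat} does not suffice, then the graph contains an \emph{obstruction} of bounded size, and we branch on it. If this happens too often, a Ramsey argument yields several copies of one obstruction, and these can be joined into an induced $P_{12}$ and into an induced $P_6+P_8$. Besides Ramsey's theorem, we use a theorem of Galvin, Rival and Sands~\cite{GRS82}, the path argument of Gy\'arf\'as~\cite{Gy87}, and the majority argument that is standard for \textsc{2-Sat} (see~\cite{Sc78}).

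Adding our results to those of~\cite{Ch84,FLPR25,LMO,LPR22} gives the following summary for arbitrary~$H$.

\begin{theorem}\label{t-summary}
For a graph $H$, \MC{} on $H$-free graphs is
\begin{itemize}
\item polynomial-time solvable if $H\ssi sP_3+P_{12}$, $sP_3+P_6+P_8$ or $sP_3+S_{1,1,3}$ for some $s\geq 0$, and
\item \NP-complete if $H\si P_{13}$, $2P_7$, $3P_4$, $P_4+P_9$, $K_{1,4}$, $C_r$ for some $r\geq 3$, or $H_i^*$ for some $i\geq 1$.
\end{itemize}
\end{theorem}

\section{Preliminaries}\label{s-pre}

All graphs are finite and simple. Let $G=(V,E)$ be a graph with $n$ vertices. We write $N(u)$ and $N[u]$ for the open and closed neighbourhood of a vertex~$u$. For $F\subseteq V$, the set $N(F)$ consists of the vertices outside $F$ with a neighbour in~$F$, and we put $N_F(u)=N(u)\cap F$ and $N_F[u]=N[u]\cap F$. A vertex set is \emph{connected} if it induces a connected graph, and we identify components with their vertex sets. The number of vertices of a path $A$ is~$|A|$.

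We write $H\ssi G$ if $H$ is an induced subgraph of~$G$. Disjoint union is denoted by $+$, and $sH$ is the disjoint union of $s$ copies of~$H$. The path and cycle on $r$ vertices are $P_r$ and~$C_r$. The tree $S_{1,1,3}$ is the claw $K_{1,3}$ with one edge subdivided twice. The tree $H_i^*$ consists of two copies of $P_3$ whose middle vertices are joined by a path with $i$ edges.

A colouring of the vertices of a graph with red and blue is \emph{valid} if every vertex has at most one neighbour of the other colour. An edge is \emph{bichromatic} if its ends have different colours. We use the following well-known facts freely.

\begin{observation}\label{o}
A connected graph has a matching cut if and only if it has a valid colouring in which both colours occur. In a valid colouring, if $uv$ is bichromatic, then every neighbour of $u$ other than $v$ has the colour of~$u$. In particular, no triangle contains a bichromatic edge.
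\end{observation}

We need two results from the literature.

\begin{theorem}[\cite{LPR22}]\label{t-p3}
Let $H$ be a graph. A polynomial-time algorithm for \MC{} on $H$-free graphs yields one on $(H+P_3)$-free graphs.
\end{theorem}

\begin{theorem}[\cite{GRS82}]\label{t-grs}
For all $s,t\geq 1$ there is an integer $N$ such that every graph with a path on $N$ vertices contains $P_t$ as an induced subgraph or $K_{s,s}$ as a subgraph.
\end{theorem}

\section{Our NP-Completeness Results}\label{s-hard}

\begin{theorem}\label{t-hard}
\MC{} is \NP-complete for $(2P_7,P_{13})$-free graphs and for $(3P_4,P_4+P_9)$-free graphs.
\end{theorem}

\begin{proof}
Membership in \NP{} is clear. We reduce from \textsc{3-Sat}. Take an instance with at least three variables and with three literals in every clause. We build two graphs $G_1$ and $G_2$. Each contains pairwise disjoint cliques $R$, $B$ and $Q_\ell$, one for every literal~$\ell$. Both graphs contain the following.
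\begin{itemize}
\item Each $Q_\ell$ starts as a triangle with a distinguished vertex $q_\ell$.
\item For each variable $x$ there are vertices $r_x\in R$ and $b_x\in B$, both adjacent to $q_x$ and $q_{\bar x}$.
\item For each clause $\ell_1\vee\ell_2\vee\ell_3$ there are new vertices $b\in B$ and $r_0,r_2,r_3\in R$, and a \emph{gadget} on five new vertices $v,u_2,u_3,s,w$. We add the edges
\[vu_2,\quad vu_3,\quad vs,\quad sw,\quad vb,\quad u_2r_2,\quad u_3r_3,\quad sr_0.\]
We also add one new vertex to each of $Q_{\bar\ell_1}$, $Q_{\ell_2}$ and $Q_{\ell_3}$, adjacent to $b$, $r_2$ and $r_3$, respectively.
\end{itemize}
To obtain $G_1$, add the edge $wb$ for each clause. To obtain $G_2$, add instead for each clause the edge $vw$ and a new vertex $b_0\in B$ adjacent to~$s$. Both graphs are connected.

\begin{claim}
For $k\in\{1,2\}$, the graph $G_k$ has a matching cut if and only if the instance is satisfiable.
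\end{claim}

\begin{claimproof}
Take a valid colouring of $G_k$ in which both colours occur. The cliques $R$, $B$ and $Q_\ell$ are monochromatic, and we may assume that $R$ is red.

Suppose that $B$ is red too. Each $q_\ell$ has two red neighbours, so each $Q_\ell$ is red. Consider a gadget. In $G_1$, if $s$ were blue, then $sr_0$ would be bichromatic, so $v$ and $w$ would be two blue neighbours of~$b$. Hence $s$ is red, and so are $v$ and $w$, being adjacent to $s$ and~$b$. In $G_2$, the vertex $s$ has two red neighbours, so the triangle $vsw$ is red. In both graphs $u_2$ and $u_3$ now have two red neighbours each. Thus every vertex is red, a contradiction.

So $B$ is blue. Because of $r_x$ and $b_x$, the cliques $Q_x$ and $Q_{\bar x}$ have different colours. Let $\ell$ be true if $Q_\ell$ is red. Suppose that all literals of a clause are false. Then $b$ has a red neighbour in $Q_{\bar\ell_1}$, so $v$ is blue. For $j\in\{2,3\}$ the vertex $r_j$ has a blue neighbour in $Q_{\ell_j}$, so $u_j$ is red. Now $v$ has two red neighbours, a contradiction.

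Conversely, take a satisfying assignment. Colour $R$ and the cliques of the true literals red, and colour $B$ and the cliques of the false literals blue. Consider a clause. If $\ell_1$ is true, colour its gadget red, except that $w$ is blue in~$G_1$. The bichromatic edges meeting the gadget are $vb$ and $sw$ in $G_1$, and $vb$ and $sb_0$ in~$G_2$. The vertex $b$ has no other red neighbour. If $\ell_1$ is false, then $\ell_j$ is true for some $j\in\{2,3\}$. Colour $u_{5-j}$ red and the rest of the gadget blue. The bichromatic edges meeting the gadget are $vu_{5-j}$, $u_jr_j$ and $sr_0$, and $r_j$ has no other blue neighbour. Finally, each $r_x$ and each $b_x$ has exactly one neighbour of the other colour, and each vertex of $Q_\ell$ has at most one. So the colouring is valid.
\end{claimproof}

An induced path meets each of $R$ and $B$ in at most two vertices, which are consecutive. Deleting these vertices leaves at most three \emph{segments}, each inside one gadget or one clique~$Q_\ell$.

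In $G_1$ every segment has at most four vertices. A segment next to a vertex of $B$ on the path has at most two vertices, since $b$ is adjacent to both $v$ and~$w$. So an induced path has at most $4+2+2+2+2=12$ vertices if it meets $R$ and $B$, at most $4+2+4=10$ if it avoids $B$, and at most $2+2+2=6$ if it avoids~$R$. Hence $G_1$ is $P_{13}$-free. Every induced $P_7$ meets the clique $R$, so $G_1$ is also $2P_7$-free.

In $G_2$ every segment has at most three vertices. Thus every induced $P_4$ meets $R$ or $B$, and so $G_2$ is $3P_4$-free. An induced path that avoids $R$ or $B$ has at most $3+2+3=8$ vertices. Thus every induced $P_9$ meets both cliques, and so $G_2$ is $(P_4+P_9)$-free.
\end{proof}

\section{Our Polynomial Results}\label{s-poly}

Throughout this section, $G=(V,E)$ is a connected graph that is $P_{12}$-free or $(P_6+P_8)$-free. In both cases every induced path of $G$ has at most $14$ vertices.

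\subsection{States and Propagation Rules}

A \emph{state} is a triple $(R,B,D)$ of non-empty connected vertex sets such that $R\cap B=\emptyset$ and every vertex of $Z=D\setminus(R\cup B)$ has all its neighbours in~$D$. The vertices of $R$ are \emph{red}, those of $B$ are \emph{blue}, and those of $Z$ are \emph{free}. A \emph{solution} is a colouring of $Z$ that gives a valid colouring of $G[R\cup B\cup D]$.

We use three known propagation rules (see~\cite{LL19,LMO}).
\begin{itemize}
\item[\bf R1.] A free vertex with two neighbours of the same colour receives that colour.
\item[\bf R2.] If a coloured vertex $p$ has a neighbour of the other colour, then the free neighbours of $p$ receive the colour of~$p$.
\item[\bf R3.] A free vertex in a triangle with a coloured vertex $p$ receives the colour of~$p$.
\end{itemize}
Every solution agrees with these rules, and they keep $R$ and $B$ connected. We discard a state if a coloured vertex has two neighbours of the other colour. A state is \emph{closed} if it is not discarded and no rule colours a further vertex.

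\begin{lemma}\label{l-branch}
Let $(R,B,D)$ be a state and let $K\subseteq D$ be non-empty. In time $n^{O(|K|)}$ we can list closed states $(R',B',D)$ with $R\subseteq R'$ and $B\subseteq B'$, in which no vertex of $K$ is free or has a free neighbour, such that $(R,B,D)$ has a solution if and only if one of the listed states has one.
\end{lemma}

\begin{proof}
A solution of such a state extends to a solution of $(R,B,D)$. Conversely, take a solution of $(R,B,D)$ with as few bichromatic edges as possible. Both of its colour classes are connected. Indeed, a component of a colour class that contains neither $R$ nor $B$ consists of free vertices and is incident with a bichromatic edge, and recolouring it would give a better solution.

For each $s\in K$, guess its colour and its neighbour of the other colour, if there is one. For each of these at most two vertices, also guess a monochromatic induced path to $R\cup B$. Colour these paths, give the remaining free neighbours of $s$ the colour of $s$, and apply R1--R3 exhaustively. Each path has at most $14$ vertices, so there are $n^{O(|K|)}$ guesses. We list the outcomes that are closed states.
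\end{proof}

Consider a closed state. The \emph{roots} of a set of free vertices are the coloured vertices with a neighbour in that set. By R1--R3:
\begin{itemize}
\item a free vertex has at most one red root and at most one blue root;
\item a root has no coloured neighbour of the other colour; and
\item the free neighbours of a root are pairwise non-adjacent.
\end{itemize}
Let $F$ be a set of free vertices. A colouring of $F$ is \emph{valid} if it gives a valid colouring of the graph induced by $F$ and its roots. It \emph{uses} a root $p$ if some vertex of $N_F(p)$ has the colour opposite to that of~$p$.

A \emph{piece} is a component of $G[Z]$. A solution is the same thing as a valid colouring of each piece such that no root is used by two pieces. A root is \emph{shared} if it is a root of at least two pieces. A set $X$ of shared roots of a piece $F$ is \emph{blocking} for $F$ if every valid colouring of $F$ uses a root in~$X$. A piece is \emph{bad} if it has an inclusion-wise minimal blocking set of size at least~$3$. We will see that states without bad pieces can be handled by \textsc{2-Sat}.

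\subsection{Obstructions}

An \emph{obstruction} in a closed state is a connected set $F$ of free vertices with three valid colourings $\varphi_1,\varphi_2,\varphi_3$ such that the following hold.
\begin{itemize}
\item[\bf O1.] There are two roots $r_1,r_2$ of $F$ of the same colour such that, for $i\in\{1,2\}$, the root $r_i$ is used by $\varphi_i$ and by neither of the other two colourings.
\item[\bf O2.] Some edge of $G[F]$ is bichromatic in one of $\varphi_1,\varphi_2,\varphi_3$, and neither of its ends has the same colour in all three.
\item[\bf O3.] $F$ has roots of both colours.
\item[\bf O4.] Some vertex of $F$ has two roots, or two vertices of $F$ have a common root.
\item[\bf O5.] For $i\in\{1,2\}$, the root $r_i$ has a free neighbour $t_i\notin F\cup N(F)$.
\end{itemize}
By symmetry we always assume that $r_1$ and $r_2$ are red. We let $u_i$ be the vertex of $N_F(r_i)$ that is blue in~$\varphi_i$. Then, for $i\in\{1,2\}$,
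\begin{equation}\label{e-u}
\text{$N_F[u_i]$ is blue in $\varphi_i$, and $N_F(r_i)$ is red in $\varphi_{3-i}$ and in $\varphi_3$.}
\end{equation}
In particular, $N_F[u_i]$ is disjoint from $N_F(r_{3-i})$.

\begin{lemma}\label{l-extract}
Let $(R,B,D)$ be a closed state with a bad piece $F^*$ such that the edges between $F^*$ and $N(F^*)$ do not form a matching. For every $w\in D$ there is a connected set $K\subseteq D$ with $w\in K$ and $|K|\leq 300$ such that $K$ contains the roots of all its free vertices, and some component of $G[K\cap Z]$ is an obstruction with $t_1,t_2\in K$.
\end{lemma}

\begin{proof}
We first show that $F^*$ is an obstruction. Let $X$ be a minimal blocking set with $|X|\geq 3$. Choose distinct $r_1,r_2,r_3\in X$ such that $r_1$ and $r_2$ have the same colour. By minimality there is a valid colouring $\varphi_i$ of $F^*$ that uses $r_i$ and no other root in~$X$. This gives O1.

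Give each vertex of $F^*$ the colour that it has in at least two of $\varphi_1,\varphi_2,\varphi_3$. This colouring $\mu$ uses no root in $X$, so it is not valid. Hence some vertex $v$ of $F^*\cup N(F^*)$ has two neighbours $u,u'$ of the other colour in~$\mu$. Each $\varphi_i$ differs from $\mu$ on at least one of $u,v,u'$, and each vertex differs from $\mu$ in at most one~$\varphi_i$. So each of $u,v,u'$ differs from $\mu$ in exactly one $\varphi_i$, and these three indices are distinct. In particular, all three vertices lie in~$F^*$. The edge $uv$ is bichromatic in the colouring that differs from $\mu$ on~$u'$. This gives O2.

If all roots of $F^*$ had the same colour, then giving $F^*$ that colour would use no root. This gives O3. Property O4 holds by assumption, and O5 holds because $r_1$ and $r_2$ are shared.

Properties O1--O4 are witnessed by at most seven vertices of $F^*$: the vertices $u_1,u_2$, the ends of an edge as in O2, a vertex with a blue root, and at most two vertices as in O4. Join $u_1$ to each of the others by an induced path in $G[F^*]$, and to $w$ by an induced path in $G[D]$. Add $t_1$ and $t_2$. So far we have at most $7\cdot 14+2=100$ vertices. Add the roots of the free ones to obtain~$K$. The component of $G[K\cap Z]$ containing $u_1$ is a subset of $F^*$ that contains all witnesses. With the restrictions of $\varphi_1,\varphi_2,\varphi_3$, it is an obstruction.
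\end{proof}

In the rest of this subsection, $F$ is an obstruction and ``root'' means root of~$F$. An \emph{arm} at a root $p$ is an induced path that starts at $p$ and has all its other vertices in~$F$. Let $d(p)$ be the largest number of vertices of $F$ on an arm at~$p$. For roots $p,q$ of different colours, a \emph{crossing} is an induced path from $p$ to $q$ whose inner vertices lie in~$F$. Let $m(p,q)\geq 1$ be the largest number of inner vertices of a crossing. If $p$ and $q$ have no common neighbour in $F$, then $m(p,q)\geq 2$.

\begin{lemma}\label{l-depth}
Let $p$ and $q$ be roots of different colours.
\begin{itemize}
\item[(i)] We have $d(p)\geq 2$. If $d(p)=2$, then $N_F(p)$ dominates $F$, and adjacent vertices of $F\setminus N_F(p)$ have the same neighbours in $N_F(p)$. Moreover, if an edge of $G[F]$ is bichromatic in a valid colouring, then its end with the colour of $p$ lies in $N_F(p)$.
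\item[(ii)] We have $d(r_1),d(r_2)\geq 3$. A blue root has a common neighbour in $F$ with at most one of $r_1,r_2$.
\item[(iii)] We have $d(p)+d(q)\geq 5$.
\item[(iv)] If $d(p)=2$ and $m(p,q)=1$, then $d(q)\geq 5$.
\item[(v)] We have $d(p)+m(p,q)+d(q)\geq 7$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $W=N_F(p)$ is independent, and $F$ is connected with at least two vertices. So $d(p)\geq 2$. Let $d(p)=2$. If $wss'$ is a path with $w\in W$ and $s,s'\in F\setminus W$, then $w$ is adjacent to $s'$, as otherwise $pwss'$ is an arm. As $F$ is connected, it follows that $W$ dominates~$F$. Now take a bichromatic edge of $G[F]$. The end whose colour differs from that of $p$ is not in~$W$. If the other end were not in $W$ either, the edge would lie in a triangle.

(ii) By~\eqref{e-u}, a shortest path in $G[F]$ from $N_F(r_i)$ to $u_{3-i}$ has at least three vertices. Common neighbours of a blue root with $r_1$ and with $r_2$ would be distinct and both red in~$\varphi_3$, which is impossible.

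(iii) Say $p$ is red and $q$ is blue, and suppose that $d(p)=d(q)=2$. By (ii), $p\notin\{r_1,r_2\}$, so $u_i\notin N_F(p)$ for $i\in\{1,2\}$. By (i), $u_i$ is never the red end of a bichromatic edge of $G[F]$. It is never the blue end either, since it has a red root. So $N_F[u_i]$ is monochromatic in every valid colouring. Hence $N_F[u_1]$ and $N_F[u_2]$ have different colours in $\varphi_1$, and both are red in~$\varphi_3$. By (i), the set $N_F(q)$ meets both. So $q$ has two red neighbours in $\varphi_3$, a contradiction.

(iv) This part uses only O2, so we may assume that $p$ is blue. Let $y$ be the blue end of the edge from O2, in a colouring in which that edge is bichromatic. Then $y$ has no red root, and $y\in N_F(p)$ by (i). By O2, $y$ is red in some valid colouring~$\varphi$.

Let $z_1\cdots z_k$ be a shortest path in $G[F]$ from $N_F(q)$ to $z_k=y$. If $z_j$ is its first vertex in $N_F(p)$, then $qz_1\cdots z_jp$ is a crossing, so $j=1$. As $z_1\neq y$ and $y$ is red in $\varphi$, the vertex $z_1$ is blue in~$\varphi$. Now $z_1q$ and $yp$ are bichromatic, so $N_F[z_1]$ is blue and $N_F[y]$ is red. Hence $k\geq 4$. If $k=4$, then $z_2$ is the blue end of the bichromatic edge $z_2z_3$, so $z_2\in N_F(p)$ by (i). This is impossible, as $N_F(p)$ is independent. Thus $d(q)\geq k\geq 5$.

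(v) If $m(p,q)\geq 2$, use (iii). Otherwise $d(p)+d(q)\geq 6$ by (i) and (iv).
\end{proof}

\begin{lemma}\label{l-common}
Suppose that $u_1$ and $u_2$ have a common neighbour $v\in F$ and that $d(r_1)=d(r_2)=3$. Then there is a crossing $r_1u_1vv'b'$ from $r_1$ to a blue root~$b'$.
\end{lemma}

\begin{proof}
Let $i\in\{1,2\}$. In $\varphi_{3-i}$ the vertex $v$ is blue and $u_i$ is red. So $v$ has no red root, $u_i$ has no blue root, and $u_iv$ lies in no triangle. Moreover, in $\varphi_{3-i}$ the set $N_F(v)\setminus\{u_i\}$ is blue and the set $N_F(u_i)\setminus\{v\}$ is red. Hence $r_iu_ivs$ is an arm for every $s\in N_F(v)\setminus\{u_i\}$.

Suppose that $G[F]$ has an induced path $vss'$. If $s'$ is adjacent to $u_1$, then it is blue in $\varphi_1$ and thus adjacent to neither $u_2$ nor~$r_2$. The same holds with the indices exchanged. If $s'$ is adjacent to neither $u_1$ nor $u_2$, recall that it has at most one red root. In all cases there is an $i$ such that $s'$ is adjacent to neither $u_i$ nor~$r_i$. Then $s\neq u_i$, and $r_iu_ivss'$ is an arm, contradicting $d(r_i)=3$. So $v$ is adjacent to all other vertices of~$F$.

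Suppose that some $v'\in F\setminus\{v\}$ has a blue root~$b'$. Then $v'\neq u_1$, and $b'$ is not adjacent to $v$ by R3. So $r_1u_1vv'b'$ is a crossing.

Otherwise, O4 shows that two vertices of $F\setminus\{v\}$ have a common red root. One of them is red in $\varphi_1$, so it is~$u_2$. Likewise, one of them is~$u_1$. This gives $r_1=r_2$, a contradiction.
\end{proof}

The next lemma is needed only for $(P_6+P_8)$-free graphs.

\begin{lemma}\label{l-p6}
The graph induced by $F$, its roots, $t_1$ and $t_2$ contains an induced $P_6$.
\end{lemma}

\begin{proof}
Suppose not. An arm at $r_i$ can be extended by $t_i$, so $d(r_1)=d(r_2)=3$. Hence a shortest path in $G[F]$ from $N_F(r_1)$ to $u_2$ has exactly three vertices, say $y,v,u_2$. The path $t_1r_1yvu_2r_2$ has no chord except possibly $r_1r_2$. So $r_1$ and $r_2$ are adjacent.

Let $b$ be any blue root. Suppose that $b$ and $r_1$ have a common neighbour $w\in F$. In $\varphi_3$ the vertices $w,y,u_2$ are red, and hence so is~$v$. Thus $b$ is adjacent to neither $v$ nor~$u_2$. In $\varphi_2$ the edge $wb$ is bichromatic while $v$ and $u_2$ are blue. Thus $w$ is adjacent to neither of them. Now $bwr_1r_2u_2v$ is an induced $P_6$, a contradiction. By symmetry, $b$ has no common neighbour in $F$ with $r_2$ either.

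Let $M$ be a shortest path in $G[F]$ from $N_F(b)$ to $N_F(r_1)\cup N_F(r_2)$, and say it ends in $N_F(r_1)$. Then $|M|\geq 2$ and $bMr_1r_2$ is an induced path. So $|M|=2$, and appending $t_2$ or $u_2$ must create a chord. Therefore $t_2$ is adjacent to $b$, and $u_2$ is adjacent to the first vertex $w$ of~$M$. Now $wu_2$ is also a possible choice for~$M$. So, by symmetry, $t_1$ is adjacent to $b$ and $u_1$ is adjacent to~$w$.

We have shown that every blue root is adjacent to~$t_1$. Hence $b$ is the only blue root. But Lemma~\ref{l-common}, applied to the common neighbour $w$, gives a blue root that is not adjacent to~$w$.
\end{proof}

\subsection{Templates}

We now describe the structure that would arise if our algorithm branched for too long, and we show that $G$ cannot contain it.

Let $T$ be an induced subgraph of $G$ whose vertices are red, blue or free in some closed state. Let $C,T^1,\dots,T^8$ be pairwise disjoint vertex sets of $G$, where $T^1=V(T)$, with isomorphisms $u\mapsto u^i$ from $T$ to $G[T^i]$ such that $u^1=u$. Each $u^i$ is labelled red, blue or free like~$u$, and each vertex of $C$ is labelled red or blue. A vertex $u$ of $T$ is a \emph{hub} if some $u^i$ has a neighbour in some $T^j$ with $j\neq i$. It is a \emph{port} if it is a hub or has a neighbour in~$C$. We call this structure a \emph{template} if the following hold.
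\begin{itemize}
\item[\bf T1.] Some component $F$ of the subgraph of $T$ induced by the free vertices is an obstruction, and $T$ contains the roots of $F$ as well as $t_1$ and $t_2$.
\item[\bf T2.] For all vertices $u,v$ of $T$, the pairs $u^iv^j$ with $i<j$ are all edges or all non-edges. Each vertex of $C$ is adjacent to all or to none of $u^1,\dots,u^8$.
\item[\bf T3.] Every edge from $T^i$ to $C$, or to $T^j$ with $j\neq i$, has two red ends or two blue ends.
\item[\bf T4.] For each $i$ and each colour, the vertices of that colour in $C\cup T^i$ form a connected set that meets~$C$.
\item[\bf T5.] The component of $T$ containing $F$ contains a hub.
\end{itemize}
By T3, no port is free. By T4, every coloured vertex of $T$ is joined to a port by a monochromatic path in~$T$.

Let $h$ be a hub. A vertex is \emph{$h$-critical} if it is a hub with the colour of $h$ or a port of the other colour. An \emph{$h$-triple} consists of three induced paths in $T$, which may overlap:
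\begin{itemize}
\item a path $A_1$ that starts at $h$ and has no other $h$-critical vertex;
\item a path $A_2$ from $h$ to a port of the other colour, with no $h$-critical inner vertex; and
\item a path $A_3$ that starts at a port of the other colour and has no other $h$-critical vertex.
\end{itemize}
Its \emph{size} is $|A_1|+|A_2|+|A_3|$.

\begin{lemma}\label{l-link}
Suppose that $G$ contains a template, and let $A$ and $A'$ be induced paths in~$T$.
\begin{itemize}
\item[(i)] If $A$ starts at a port and has no other port, then $P_{2|A|}\ssi G$.
\item[(ii)] If $A$ starts at a hub and has no other hub, then $P_{2|A|}\ssi G$. If in addition $A'$ has no hub, then $P_{2|A|}+P_{|A'|}\ssi G$.
\item[(iii)] If $A_1$ and $A_3$ are as in the definition of an $h$-triple, then $P_{2|A_1|}+P_{2|A_3|}\ssi G$.
\item[(iv)] If there is an $h$-triple of size $k$, then $P_k\ssi G$. If the last vertex of $A_2$ is not a hub, then $P_{k+1}\ssi G$.
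\end{itemize}
\end{lemma}

\begin{proof}
Let $i,j\in\{3,4,5,6\}$ be distinct. We use two kinds of connection between $T^i$ and $T^j$.

If $h$ is a hub, then by T2 the vertices $h^i$ and $h^j$ have a common neighbour in $T^2\cup T^7$. So they are joined by an induced path that is an edge or has one inner vertex, lying in $T^2\cup T^7$. Call it a \emph{hub link}. By T3, its inner vertex has the colour of $h$, and the neighbours of that vertex in $T^3\cup\dots\cup T^6$ are copies of hubs of that colour.

If $p$ and $q$ are ports of the same colour, then by T2 and T3 each of $p^i,q^j$ has a neighbour of that colour in $C\cup T^1\cup T^8$. By T4, they are joined by an induced path whose inner vertices have that colour and lie in $C\cup T^1\cup T^8$. Call it a \emph{port link}. The neighbours of its inner vertices in $T^3\cup\dots\cup T^6$ are copies of ports of that colour. It has an inner vertex unless both $p$ and $q$ are hubs.

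By T3, there is no edge between a hub link and the inner vertices of a port link of the other colour, nor between the inner vertex of the hub link and the ends of that port link. Also, every edge between two different sets $T^i,T^j$ joins copies of hubs of the same colour. Hence the following constructions have no unwanted edges.

For (i) and (ii), join the copies of $A$ in $T^3$ and $T^4$ by a port link or a hub link, respectively, and take the copy of $A'$ in~$T^5$. For (iii), join the copies of $A_1$ in $T^3$ and $T^4$ by a hub link, and join the copies of $A_3$ in $T^5$ and $T^6$ by a port link. For (iv), take the copies of $A_1,A_2,A_3$ in $T^3,T^4,T^5$, respectively. Join the first two by a hub link and the last two by a port link.
\end{proof}

Two further paths will be used. An \emph{access path} of a given colour is a shortest path in $T$, with all vertices of that colour, from a root of $F$ to a port. It exists by O3 and T4. Its first vertex is its only root, and its last vertex is its only port. For an access path $Y$ starting at $y$, let $Y^+$ be the reverse of $Y$ followed by a longest arm at~$y$. This is an induced path with $|Y|+d(y)$ vertices, and its first vertex is its only port.

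An \emph{entry path} is a shortest path in $T$ from a hub to a root of~$F$. It exists by T5, since every neighbour of $F$ in $T$ is a root. It avoids $F$, its first vertex is its only hub, and its last vertex is its only root. So it remains induced when followed by an arm at its last vertex.

\begin{lemma}\label{l-68}
If $G$ contains a template, then $P_6+P_8\ssi G$.
\end{lemma}

\begin{proof}
Suppose that some root $x$ is a hub. Let $Y$ be an access path of the other colour, let $A_1$ be a longest arm at $x$, and let $A_3=Y^+$. By Lemma~\ref{l-depth}, both paths have at least three vertices and one has at least four. Apply Lemma~\ref{l-link}(iii).

Now suppose that no root is a hub. An entry path followed by a longest arm has at least four vertices, and the $P_6$ from Lemma~\ref{l-p6} contains no hub. Apply Lemma~\ref{l-link}(ii).
\end{proof}

\begin{lemma}\label{l-12}
If $G$ contains a template, then $P_{12}\ssi G$.
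\end{lemma}

\begin{proof}
Suppose that $G$ is $P_{12}$-free. Then a path $A$ as in Lemma~\ref{l-link}(i) or (ii) has at most five vertices. Every $h$-triple has size at most $11$, with equality only if $A_2$ ends at a hub. Unless we specify their vertices, arms and crossings below are longest ones.

\begin{claim}\label{c-hub}
Some root is a hub.
\end{claim}

\begin{claimproof}
Suppose not. Let $Q$ be an entry path from a hub $h$ to a root~$x$. Then $|Q|\geq 2$ and $|Q|+d(x)\leq 5$, so $|Q|\in\{2,3\}$. Let $Y$ be an access path of the colour opposite to that of $x$, let $y$ be its first vertex, and let $m=m(x,y)$. As $|Y^+|\leq 5$, we have $d(y)\leq 4$.

First let $Q=hqx$. Then $d(x)=2$, so $d(y)\geq 3$ and $m\geq 2$ by Lemma~\ref{l-depth}(iii) and~(iv). The hub $h$ is not adjacent to $y$, by the choice of~$Q$. If $q$ is adjacent to $y$, follow $hq$ by an arm at~$y$. Otherwise follow $hq$ by a crossing from $x$ to~$y$. Either way we get an induced path on at least six vertices whose only hub is $h$, a contradiction.

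Now let $Q=hx$. As $x$ is a root, $h$ has the colour of~$x$. Suppose that $h$ has no neighbour on~$Y$. Let $A_1$ be $h$ followed by an arm at~$x$. Let $A_2$ be $h$ followed by a crossing from $x$ to $y$ and then by~$Y$. Let $A_3=Y^+$. This $h$-triple has size at least $(2+d(x))+(3+m)+(1+d(y))\geq 13$, a contradiction.

So $h$ has a neighbour on~$Y$. This neighbour is unique, and it is not the root~$y$. Hence $|Y|\geq 2$ and $y$ is not a port. Let $A_2$ be $h$ followed by the part of $Y$ from that neighbour to the port. Let $A_1$ be $h$ followed by the longer of an arm at $x$ and a crossing from $x$ to~$y$. Let $A_3$ be the reverse of $Y$ followed by the longer of an arm at $y$ and a crossing from $y$ to~$x$. Neither $x$ nor $y$ is $h$-critical, so this is an $h$-triple. Its size is at least
\[6+\max\{d(x),m+1\}+\max\{d(y),m+1\}.\]
This is at least $12$: clearly so if $m\geq 2$, and by Lemma~\ref{l-depth}(v) if $m=1$.
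\end{claimproof}

\begin{claim}\label{c-both}
There are a red root $x$ and a blue root $b$, both hubs, with $d(x)+m(x,b)+d(b)=7$.
\end{claim}

\begin{claimproof}
Let $p$ be a root that is a hub, and let $Y$ be an access path of the other colour, starting at~$y$. Take an arm at $p$, a crossing from $p$ to $y$ followed by $Y$, and $Y^+$. They form a $p$-triple of size $d(p)+m(p,y)+d(y)+2+2|Y|$. By Lemma~\ref{l-depth}(v), this size is exactly $11$, with $|Y|=1$ and $d(p)+m(p,y)+d(y)=7$. Hence $y$ is a hub.
\end{claimproof}

Fix such $x$ and $b$, and let $W=N_F(b)$. By Lemma~\ref{l-depth}(iv) we have $d(x)+m(x,b)\geq 4$, so $d(b)\in\{2,3\}$. We record two further consequences.
\begin{itemize}
\item[(a)] An induced path in $T$ that starts at $b$, and whose other vertices are free or are red non-hubs, has at most $d(b)+1$ vertices.
\item[(b)] If a red root $r$ is a port, then $d(r)+m(r,b)+d(b)\leq 7$.
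\end{itemize}
For (a), use the path as $A_3$ in an $x$-triple, together with an arm at $x$ and a crossing from $x$ to~$b$. For (b), form a $b$-triple from an arm at $b$, a crossing from $b$ to $r$, and an arm at~$r$.

\begin{claim}\label{c-two}
We have $d(b)=2$.
\end{claim}

\begin{claimproof}
Suppose that $d(b)=3$, and let $i\in\{1,2\}$. We show that some $w_i\in W$ is adjacent to $r_i$ or has the same colour as $u_i$ in every valid colouring of~$F$.

Assume that $r_i$ has no neighbour in~$W$. Then $m(r_i,b)\geq 2$ and $d(r_i)\geq 3$, so $r_i$ is not a port by~(b). A shortest path in $G[F]$ from $W$ to $u_i$ has two or three vertices. Together with $b$ and $r_i$ it forms an induced path, since $r_i$ has no neighbour in $W$ and none in $N_F(u_i)$. By (a), this path is $bw_iu_ir_i$ for some $w_i\in W$.

As $r_i$ is not a port, it has a red neighbour $p$ in~$T$. Suppose that $p$ is not adjacent to~$w_i$. Then $bw_iu_ir_ip$ is an induced path, so $p$ is a hub by~(a). An arm at $b$, this path, and an arm at $x$ form a $b$-triple of size at least $4+5+3=12$, a contradiction. So $w_i$ has a red root and a blue root. It therefore has the same colour as its neighbour $u_i$ in every valid colouring.

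By~\eqref{e-u}, each $w_i$ is red in $\varphi_3$ and in $\varphi_{3-i}$. As $b$ has at most one red neighbour in $\varphi_3$, we get $w_1=w_2$. This vertex is thus red in both $\varphi_1$ and~$\varphi_2$. So it follows neither $u_1$ nor $u_2$ in colour, and it must be adjacent to both $r_1$ and $r_2$. This is impossible.
\end{claimproof}

Let $r\in\{r_1,r_2\}$ have no neighbour in~$W$. A crossing from $b$ to $r$ has at least four vertices, so $r$ is a hub by~(a). By (b) and Lemma~\ref{l-depth}(ii), $d(r)=3$. Thus:
\begin{itemize}
\item[(c)] if $r_i$ has no neighbour in $W$, then $r_i$ is a hub and $d(r_i)=3$.
\end{itemize}
By Lemma~\ref{l-depth}(i), the set $W$ meets both $N_F[u_1]$ and $N_F[u_2]$.

\begin{claim}\label{c-red}
Each of $W\cap N_F[u_1]$ and $W\cap N_F[u_2]$ contains a vertex that is red in $\varphi_3$.
\end{claim}

\begin{claimproof}
Suppose that, say, $W\cap N_F[u_2]$ is blue in~$\varphi_3$. As $u_2$ is red in $\varphi_3$, it lies outside $W$ and has exactly one neighbour $w$ in~$W$. The edge $u_2w$ is bichromatic in $\varphi_3$ and so lies in no triangle. By Lemma~\ref{l-depth}(i), $w$ is then the only neighbour of $u_2$ in~$F$. Moreover, $N_F[w]\setminus\{u_2\}$ is blue in $\varphi_3$, so $N_F[w]$ is disjoint from $N_F(r_1)$. Hence a shortest path in $G[F]$ from $N_F(r_1)$ to $u_2$ has at least four vertices, and $d(r_1)\geq 4$.

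A shortest path in $G[F]$ from $w$ to $u_1$ has at least three vertices. Let it begin with $w,s,s'$. Then $s\neq u_2$, and $s\notin W$ as $W$ is independent. So $s'\in W$ by Lemma~\ref{l-depth}(i). In $\varphi_3$ the vertices $w$ and $s$ are blue, and so is $s'$, being adjacent to $s$ and~$b$. Hence none of them is adjacent to $r_2$. So $r_2u_2wss'$ is an arm, and $d(r_2)\geq 4$.

By Lemma~\ref{l-depth}(ii), one of $r_1,r_2$ has no neighbour in~$W$. This contradicts~(c).
\end{claimproof}

At most one vertex of $W$ is red in $\varphi_3$, and $u_1,u_2$ are distinct and non-adjacent. So by Claim~\ref{c-red} they have a common neighbour $v\in W$, which is the only vertex of $W$ that is red in~$\varphi_3$. In $\varphi_1$ the vertex $v$ is blue and has the red neighbour $u_2$, so $v$ has no red root. As $N_F(r_1)$ and $N_F(r_2)$ are red in $\varphi_3$, neither of them meets~$W$. By (c), $r_1$ is a hub and $d(r_1)=d(r_2)=3$. Lemma~\ref{l-common} now gives a crossing $r_1u_1vv'b'$.

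If $b'$ is a port, then $r_1u_1vu_2$, $r_1u_1vv'b'$ and $bvu_1$ form an $r_1$-triple. If $b'$ is not a port, then $r_1u_1vv'b'$, $r_1u_1vb$ and $bvu_1$ form an $r_1$-triple. In both cases the size is $12$, a contradiction.
\end{proof}

\subsection{The Algorithm}

A \emph{run} of length $N$ consists of closed states $\sigma_i=(R_i,B_i,D_i)$ and sets $K_i\subseteq D_i$, for $1\leq i\leq N$, such that each $K_i$ has the properties listed in Lemma~\ref{l-extract} with respect to $\sigma_i$, and for $i<N$:
\begin{itemize}
\item $R_i\subseteq R_{i+1}$ and $B_i\subseteq B_{i+1}$;
\item the vertices of $K_i$, and all their neighbours in $D_i$, are coloured in $\sigma_{i+1}$; and
\item $D_{i+1}$ is a component of $G[D_i\setminus K_i]$, and $K_{i+1}$ contains a neighbour of $K_i$.
\end{itemize}

\begin{lemma}\label{l-run}
There is a constant $N$, independent of $G$, such that $G$ has no run of length~$N$.
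\end{lemma}

\begin{proof}
By Lemmas~\ref{l-68} and~\ref{l-12}, it suffices to find a template in any sufficiently long run. Let $M$ be a constant that is large enough for the application of Ramsey's theorem below.

The sets $K_i$ are connected and pairwise disjoint. Contract each to a single vertex and delete all other vertices. The resulting graph has a path on $N$ vertices. It is $P_{15}$-free, since an induced path in it lifts to an induced path of $G$ with at least as many vertices. By Theorem~\ref{t-grs}, for large $N$ there are disjoint index sets $I,J$ of size $2M$ such that $K_i$ and $K_j$ are joined by an edge for all $i\in I$ and $j\in J$. Split $I\cup J$ at its median and exchange the names if necessary. After passing to subsets, we may assume that $|I|=|J|=M$ and $\max I<\min J$.

Fix a bijection $\pi\colon J\to I$, and put $K'_j=K_{\pi(j)}$. All vertices of $K'_j$ are coloured in~$\sigma_j$. Fix also $r_0\in R_1$ and $b_0\in B_1$. For $j\in J$, let $U_j$ consist of $K_j\cup K'_j$ together with, for each vertex of this set that is coloured in $\sigma_j$, an induced path from it to $r_0$ in $G[R_j]$ or to $b_0$ in $G[B_j]$. Then $|U_j|\leq 600\cdot 14$, and $r_0,b_0\in U_j$ by O3.

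List the vertices of each $U_j$ in some order. Label each vertex as red, blue or free according to $\sigma_j$, and record whether it lies in $K_j$ and whether it lies in~$K'_j$. The \emph{type} of a pair $j<j'$ consists of the two sequences of labels and of all equalities and adjacencies among the entries of the two lists. The number of types is bounded by a constant. So by Ramsey's theorem there are eight indices all of whose pairs have the same type. From now on we call these indices $1,\dots,8$, in increasing order.

Suppose that entry $a$ of $U_j$ equals entry $a'$ of $U_{j'}$ for some, and hence all, $j<j'$. Comparing three indices shows that $a=a'$ and that this entry is the same vertex in all eight lists. Let $C$ be the set of these common vertices, and let $T^j=U_j\setminus C$. The sets $T^j$ are pairwise disjoint, and the positions in the lists give the required isomorphisms. Let $T=G[T^1]$, with the state~$\sigma_1$.

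The sets $K_j$ and $K'_j$ are all pairwise disjoint, so they avoid~$C$. The vertices of $U_j$ that are free in $\sigma_j$ lie in~$K_j$. Hence all vertices of $C$ are coloured in $\sigma_1$, and T1 holds. Property T2 holds because all pairs have the same type. Property T4 holds by construction, as $r_0,b_0\in C$. The connected set $K_1\subseteq T^1$ contains the obstruction and has a neighbour in $K'_2\subseteq T^2$. This gives T5.

It remains to prove T3. If $v^j$ is free in $\sigma_j$, then all its neighbours that are coloured in $\sigma_j$ lie in $K_j\subseteq T^j$. So it has no neighbour in $C$, and none in $T^i$ for $i<j$, since $T^i$ is coloured in~$\sigma_j$.

Now let $u^iv^j$ be an edge for all $i<j$. We have just seen that $v$ is not free. Suppose that $u$ is free. Then $u^1\in K_1$, and all neighbours of $u^1$ lie in $D_1$, so they are coloured in~$\sigma_2$. In particular, $v^3$ and $v^4$ are coloured in $\sigma_2$, and both have the colour of $v$, since colours never change along a run. They are adjacent to $u^2$, which is free in~$\sigma_2$. This contradicts R1.

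So both $u$ and $v$ are coloured. In the closed state $\sigma_8$, the vertex $u^1$ has two neighbours $v^2,v^3$ with the colour of~$v$. Hence $u$ has that colour too. The same argument applies to a vertex of $C$ that is adjacent to all copies of~$v$.
\end{proof}

To test whether a set is blocking, the algorithm calls itself on a single piece. We bound the depth of these calls by Gy\'arf\'as's path argument. The empty set has \emph{height}~$0$. For $h\geq 1$, a set $X\subseteq V$ has \emph{height at most $h$} if for every component $F$ of $G[X]$ there is a vertex $z\in V$ such that $F\setminus N[z]$ has height at most $h-1$. By induction, taking subsets does not increase the height. For fixed $h$, such a vertex $z$ can be found in polynomial time by exhaustive search.

\begin{lemma}\label{l-height}
Every proper subset of $V$ has height at most $13$.
\end{lemma}

\begin{proof}
Let $F$ be connected and let $z\in N(F)$. We show by induction on $h$ that $F$ has height at most $h$ if every induced path in $G[F\cup\{z\}]$ starting at $z$ has at most $h+1$ vertices. Every component $F'$ of $G[F\setminus N[z]]$ has a neighbour $z'\in N_F(z)$. Every induced path in $G[F'\cup\{z'\}]$ starting at $z'$ extends by $z$, and so has at most $h$ vertices. Thus no such $F'$ exists if $h=1$, and otherwise each $F'$ has height at most $h-1$. This completes the induction. As $G$ is connected and $P_{15}$-free, the statement applies with $h=13$ to every component of the graph induced by a proper subset of~$V$.
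\end{proof}

\begin{theorem}\label{t-poly}
\MC{} is polynomial-time solvable for $P_{12}$-free graphs and for $(P_6+P_8)$-free graphs.
\end{theorem}

\begin{proof}
For $0\leq h\leq 13$ we construct a polynomial-time algorithm $\mathcal A_h$. Its input is a state whose set of free vertices has height at most~$h$. It either decides whether the state has a solution, or \emph{halts} the whole computation with a matching cut of~$G$. This suffices: $G$ has a matching cut if and only if $(\{r\},\{b\},V)$ has a solution for some edge $rb$, and by Lemma~\ref{l-height} we can apply $\mathcal A_{13}$ to these states.

The algorithm $\mathcal A_0$ just checks the given colouring. Let $h\geq 1$ and assume that $\mathcal A_{h-1}$ is available. We first apply R1--R3, so we may assume that the input state is closed. The algorithm has three parts.

\medskip\noindent
\emph{Testing whether a set is blocking.} Let $F$ be a piece of a closed state $(R,B,D)$, with $F$ of height at most $h$, and let $X$ be a set of shared roots of~$F$. In the state $(R,B,F\cup N(F))$, give $N_F(p)$ the colour of $p$ for each $p\in X$. Then $X$ is blocking if and only if these instructions conflict or the resulting state has no solution.

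Choose $z$ such that $F\setminus N[z]$ has height at most $h-1$. If $z\notin F\cup N(F)$, we can call $\mathcal A_{h-1}$ directly. Otherwise we apply Lemma~\ref{l-branch} with $K=\{z\}$ and call $\mathcal A_{h-1}$ on each listed state. So this test takes polynomial time.

\medskip\noindent
\emph{The \textsc{2-Sat} step.} Let $\sigma$ be a closed state. If the edges leaving some piece form a matching, then they form a matching cut of $G$, and we halt. Otherwise we introduce a variable $a_{p,F}$ for each piece $F$ and each shared root $p$ of $F$, meaning that $F$ may use~$p$. We take the clauses
\begin{itemize}
\item $\neg a_{p,F}\vee\neg a_{p,F'}$ for all distinct pieces $F,F'$ with a common root $p$; and
\item $\bigvee_{p\in X}a_{p,F}$ for each piece $F$ and each blocking set $X$ for $F$ with $|X|\leq 2$.
\end{itemize}
If this formula is satisfiable, we take one satisfying assignment and let $X_F$ be the set of shared roots $p$ of $F$ with $a_{p,F}$ false. The step \emph{succeeds} if no $X_F$ is blocking for~$F$.

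If the step succeeds, then each piece $F$ has a valid colouring that uses no root in $X_F$, and these colourings form a solution. Conversely, suppose that $\sigma$ has a solution and no bad piece. The roots used in a solution give a satisfying assignment. For any satisfying assignment, $X_F$ contains no blocking set of size at most $2$, and hence no minimal blocking set. So the step succeeds.

\medskip\noindent
\emph{Branching.} We define procedures $\mathcal B_0,\mathcal B_1,\dots$ on closed states $\sigma=(R,B,D)$. The procedure $\mathcal B_k$ accepts $\sigma$ if the \textsc{2-Sat} step succeeds. If it does not succeed and $k\geq 1$, then $\mathcal B_k$ tries every non-empty $K\subseteq D$ with $|K|\leq 300$ and every state $(R',B',D)$ listed by Lemma~\ref{l-branch}. It accepts if, for one of these choices, $\mathcal B_{k-1}$ accepts $(R',B',D')$ for every component $D'$ of $G[D\setminus K]$. In all other cases it rejects.

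No vertex of $K$ is free or has a free neighbour in $(R',B',D)$. So each $(R',B',D')$ is a closed state, and each vertex has free neighbours in at most one of them. Hence $(R',B',D)$ has a solution if and only if all the states $(R',B',D')$ have one. By induction, $\mathcal B_k$ accepts only states that have a solution. The sets of free vertices only shrink, so their height stays at most~$h$. For fixed $k$, the running time is polynomial.

\medskip
Let $\mathcal A_h$ run $\mathcal B_N$, where $N$ is the constant from Lemma~\ref{l-run}. Suppose that it does not halt with a matching cut, and that it rejects a state $\sigma_1$ that has a solution. We construct a run of length~$N$.

Let $i\leq N$, and assume that $\sigma_i=(R_i,B_i,D_i)$ has a solution but is rejected by $\mathcal B_{N+1-i}$. The \textsc{2-Sat} step failed on $\sigma_i$, so $\sigma_i$ has a bad piece. As we did not halt, the edges leaving this piece do not form a matching. Choose $w\in D_i$, with a neighbour in $K_{i-1}$ if $i>1$. This is possible because $D_{i-1}$ is connected. Let $K_i$ be given by Lemma~\ref{l-extract}. One of the states listed for $K_i$ has a solution, and so do all the states into which it is split. One of the latter is rejected by $\mathcal B_{N-i}$, and we take it as $\sigma_{i+1}$.

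This gives a run of length $N$, contradicting Lemma~\ref{l-run}. Hence $\mathcal A_h$ is correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
The polynomial cases follow from Theorems~\ref{t-p3} and~\ref{t-poly}. If $H$ contains $P_{13}$, $2P_7$, $3P_4$ or $P_4+P_9$ as an induced subgraph, then the problem is \NP-complete by Theorem~\ref{t-hard}.

Let $H$ be a linear forest that contains none of these four graphs. Since $H$ is $3P_4$-free, at most two of its components have four or more vertices. If there is at most one such component, then $H\ssi sP_3+P_{12}$ for some~$s$. If there are two, then the larger has at most eight vertices and the smaller has at most six. So $H\ssi sP_3+P_6+P_8$ for some~$s$.
\end{proof}

\section{Conclusions}\label{s-con}

We determined the complexity of \MC{} on $H$-free graphs for every linear forest~$H$. We end with three questions.

First, every case left open by Theorem~\ref{t-summary} has a component that is a claw or a subdivided claw. Our algorithm relies on a bound on the length of induced paths, so these cases seem to need other ideas. Can the classification be completed?

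Second, the degree of our polynomial comes from Ramsey's theorem and is very large. Is there an algorithm for $P_{12}$-free graphs with a small exponent?

Finally, our results do not cover the variants \textsc{Perfect Matching Cut} and \textsc{Disconnected Perfect Matching}, which are also studied in~\cite{LPR23} and are \NP-complete for $P_{14}$-free graphs~\cite{LL23}. Our algorithm stops as soon as the edges leaving a piece form a matching. This is what gives property O4, and it is not available for the two variants. What are their thresholds on $P_t$-free graphs?

\end{document}
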